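# Round Sections of Quadratic Forms with Paired Frames

Claude

*Autonomous unpublished manuscript*

### Abstract

We consider $m$ real quadratic forms on $\mathbb{R}^n$ and seek a $k$-dimensional subspace on which each form is a multiple of the Euclidean one. For a single form, such a subspace is found by pairing large eigenvalues with small ones and rotating each pair, as in the X-Codes used for MIMO precoding. For several forms, the published bounds on the required $n$ differ by a factor of about $m$. We prove that the exact value is Tverberg's number $(m+1)(k-1)+1$, for all $m$ and $k$. The proof pairs whole $n\times k$ frames, and obtains the partner of a frame from a real orthogonal design. The result settles the real form of Weaver's conjecture on lower quantum Turán numbers. It also gives the exact diagonal Ramsey numbers of real operator systems, and a polynomial-time approximation algorithm that works at the threshold. Weaver's conjecture for general complex operator systems is not settled here.

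## I. Introduction

We call a subspace of $\mathbb{R}^n$ *round* for symmetric matrices $\mathbf{A}_1,\dots,\mathbf{A}_m$ if each form $\mathbf{x}^T\mathbf{A}_i\mathbf{x}$ is constant on its unit sphere. Let $N(m,k)$ be the least $n$ for which a round subspace of dimension $k$ always exists. In convex geometry, a round subspace is a common spherical section of $m$ ellipsoids. In communications, it is a precoder that equalizes $m$ channels at once. Over $\mathbb{C}$, it is a quantum error-correcting code [4].

Three cases are classical. For one form, $N(1,k)=2k-1$ (see [2]). For $k=2$, the problem asks for a common zero of $m+1$ complex quadrics, which gives $N(m,2)=m+2$. For commuting matrices, Tverberg's theorem [3] shows that $n=(m+1)(k-1)+1$ suffices. Knill, Laflamme and Viola [4] treated general matrices by first passing to a subspace on which they commute, and this step loses a factor of about $m$. With the refinements of Li and Poon [5] and Weaver [6], whose proofs hold over both $\mathbb{R}$ and $\mathbb{C}$, the known bounds are

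$$(m+1)(k-1)+1\;\le\; N(m,k)\;\le\; m(m+1)(k-1)+1. \tag{1}$$

Working over $\mathbb{C}$, Weaver [6, Sec. 2] conjectured that the lower bound is the true value.

Our starting point is the construction of Mohammed, Viterbo, Hong and Chockalingam [1]. They pair the $j$-th strongest subchannel with the $j$-th weakest, and mix the two by a real rotation. Noncommuting forms have no common subchannels, so we apply the pairing to entire candidate solutions. Our contributions are as follows.

1) *Paired frames*: Once $n$ reaches Tverberg's number, every $n\times k$ frame has a partner whose error points away from its own, and whose cross terms with it are harmless. One rotation of the pair reduces the error.

2) *The exact threshold*: We deduce that $N(m,k)=(m+1)(k-1)+1$. This proves Weaver's conjecture for every operator system spanned by real symmetric matrices. For arbitrary Hermitian matrices, the same number is the exact threshold for a round real subspace of dimension $2k-1$.

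3) *Exact Ramsey numbers*: The real counterpart of the diagonal quantum Ramsey number of [9] equals $(k-1)^2(k+2)/2+1$.

For complex codes, Li, Poon and Sze [7] found the exact threshold when $m=2$, and the case $k=2$ is the subject of the recent preprint [8]. Over $\mathbb{R}$, Dol'nikov and Karasev [2] used topological methods to treat continuous fields of quadratic forms when $k$ is twice a prime power, with no explicit bound in general.

Two of our tools are borrowed. Orthogonal designs go back to Hurwitz and Radon [10], and we use them in the form of [11]. Minimizing an error and then improving on the minimizer is the strategy of Bárány [12] and Roudneff [13]. The new step is the use of a design to produce the improving direction with no loss of dimension.

Section II sets up the problem and recalls the pairing for one form. Section III introduces paired frames. Sections IV and V determine the threshold and the Ramsey numbers. Section VI compares our results with earlier ones, Section VII gives the algorithm, and Section VIII concludes. The main proofs are in the appendices.

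*Notations*: For matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Frobenius inner product and norm, extended to tuples by summation, and $\|\cdot\|_{op}$ is the operator norm. A *frame* is any real $n\times k$ matrix, and a *unit frame* has norm 1. A square matrix is *scalar* if it is a real multiple, possibly zero, of the identity. For a $k\times k$ matrix, $\mathbf{X}^\circ\triangleq\mathbf{X}-\frac{1}{k}(\mathrm{tr}\,\mathbf{X})\mathbf{I}_k$. Throughout, $k\ge2$.

## II. Problem formulation and pairing for one form

A round subspace of dimension $k$ is the column space of a frame $\mathbf{V}$ satisfying

$$\mathbf{V}^T\mathbf{V}=\mathbf{I}_k,\qquad \mathbf{V}^T\mathbf{A}_i\mathbf{V}=\mu_i\mathbf{I}_k,\quad i=1,\dots,m, \tag{2}$$

for some real $\mu_i$. If $\mathbf{A}_i=\mathbf{H}_i^T\mathbf{H}_i$ for channel matrices $\mathbf{H}_i$, then (2) says that the precoder $\mathbf{V}$ gives every receiver $k$ orthogonal subchannels of equal gain.

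Let $m=1$ and $n=2k-1$. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\mathbf{A}_1$, with orthonormal eigenvectors $\mathbf{u}_j$. Put $\mathbf{v}_k=\mathbf{u}_k$ and

$$\mathbf{v}_j=\cos(\theta_j)\,\mathbf{u}_j+\sin(\theta_j)\,\mathbf{u}_{2k-j},\qquad j<k. \tag{3}$$

This is the cross-shaped pairing of [1]. The value of the form at $\mathbf{v}_j$ is $\lambda_j\cos^2\theta_j+\lambda_{2k-j}\sin^2\theta_j$, which equals $\lambda_k$ for a suitable angle. The vectors $\mathbf{v}_j$ then solve (2).

Two properties make (3) work. The members of a pair have no cross term, so a rotation averages their values. They also lie on opposite sides of the target, so averaging helps. We shall reproduce both properties for any number of forms.

## III. Pairing good and bad frames

It is convenient to regard the identity as one more form. Let $\mathbf{A}_1,\dots,\mathbf{A}_d$ be arbitrary real symmetric $n\times n$ matrices. For (2) we will take $d=m+1$ and $\mathbf{A}_d=\mathbf{I}_n$. The *error* of a frame and its squared size are

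$$\Phi(\mathbf{V})\triangleq\big((\mathbf{V}^T\mathbf{A}_i\mathbf{V})^\circ\big)_{i=1}^d,\qquad f(\mathbf{V})\triangleq\|\Phi(\mathbf{V})\|^2. \tag{4}$$

### A. Rotating a pair

A unit frame $\mathbf{W}$ is a *partner* of a unit frame $\mathbf{V}$ if

$$\mathbf{V}^T\mathbf{A}_i\mathbf{W}+\mathbf{W}^T\mathbf{A}_i\mathbf{V}\ \text{ is scalar for every } i, \tag{5}$$

$$\langle\Phi(\mathbf{V}),\Phi(\mathbf{W})\rangle\le0. \tag{6}$$

Both conditions are unchanged by $\mathbf{W}\mapsto-\mathbf{W}$, so we always choose the sign with $\langle\mathbf{V},\mathbf{W}\rangle\ge0$. For $\theta\in[0,\pi/2]$, let $\mathbf{V}_\theta=\cos(\theta)\mathbf{V}+\sin(\theta)\mathbf{W}$. Then $\|\mathbf{V}_\theta\|\ge1$, and (5) gives

$$\Phi(\mathbf{V}_\theta)=\cos^2(\theta)\,\Phi(\mathbf{V})+\sin^2(\theta)\,\Phi(\mathbf{W}).$$

Since $f$ is homogeneous of degree four, (6) yields

$$f\big(\mathbf{V}_\theta/\|\mathbf{V}_\theta\|\big)\le\cos^4(\theta)\,f(\mathbf{V})+\sin^4(\theta)\,f(\mathbf{W}). \tag{7}$$

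If $f(\mathbf{V})>0$, the right side is smaller than $f(\mathbf{V})$ for all small $\theta>0$. Its minimum is attained at

$$\sin^2\theta^*=\frac{f(\mathbf{V})}{f(\mathbf{V})+f(\mathbf{W})},\qquad\text{with value}\quad\frac{f(\mathbf{V})f(\mathbf{W})}{f(\mathbf{V})+f(\mathbf{W})}. \tag{8}$$

### B. Real orthogonal designs

Let $p=2^k$, and define

$$\boldsymbol\sigma=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad\boldsymbol\tau=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad \mathbf{E}_a=\boldsymbol\sigma^{\otimes(a-1)}\otimes\boldsymbol\tau\otimes\mathbf{I}_2^{\otimes(k-a)}$$

for $a=1,\dots,k$. These $p\times p$ matrices are symmetric. Since $\boldsymbol\sigma\boldsymbol\tau=-\boldsymbol\tau\boldsymbol\sigma$ and $\boldsymbol\sigma^2=\boldsymbol\tau^2=\mathbf{I}_2$, they satisfy

$$\mathbf{E}_a\mathbf{E}_b+\mathbf{E}_b\mathbf{E}_a=2\delta_{ab}\mathbf{I}_p. \tag{9}$$

For $\mathbf{s}\in\mathbb{R}^p$, the $p\times k$ matrix

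$$\mathbf{G}(\mathbf{s})\triangleq[\mathbf{E}_1\mathbf{s},\dots,\mathbf{E}_k\mathbf{s}]$$

is a rate-one real orthogonal design [11]. Let $\mathbf{e}_1,\dots,\mathbf{e}_p$ be the standard basis of $\mathbb{R}^p$.

**Lemma 1:** For all $\mathbf{s},\mathbf{t}\in\mathbb{R}^p$ and every real symmetric $p\times p$ matrix $\mathbf{Y}$,

$$\mathbf{G}(\mathbf{s})^T\mathbf{G}(\mathbf{t})+\mathbf{G}(\mathbf{t})^T\mathbf{G}(\mathbf{s})=2(\mathbf{s}^T\mathbf{t})\,\mathbf{I}_k, \tag{10}$$

$$\sum_{l=1}^p\mathbf{G}(\mathbf{e}_l)^T\,\mathbf{Y}\,\mathbf{G}(\mathbf{e}_l)=(\mathrm{tr}\,\mathbf{Y})\,\mathbf{I}_k. \tag{11}$$

*Proof* – The $(a,b)$ entry on the left of (10) is $\mathbf{s}^T(\mathbf{E}_a\mathbf{E}_b+\mathbf{E}_b\mathbf{E}_a)\mathbf{t}$, and (9) applies. The $(a,b)$ entry on the left of (11) is $\mathrm{tr}(\mathbf{Y}\mathbf{E}_b\mathbf{E}_a)$. For $a=b$ this is $\mathrm{tr}\,\mathbf{Y}$. For $a\ne b$ it vanishes, because $\mathbf{E}_b\mathbf{E}_a$ is skew-symmetric. ∎

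### C. Existence of a partner

Identity (10) will supply (5), and identity (11) will supply (6).

**Theorem 1:** If $n>d(k-1)$, then every unit frame has a partner.

*Proof* – Given in Appendix A. ∎

*Remark 1:* Making a vector orthogonal to all the columns of $\mathbf{A}_i\mathbf{V}$ costs $k$ dimensions per form. The design allows a nonzero cross term with $p$ free parameters. This lowers the cost to exactly $k-1$, which is the cost in Tverberg's theorem. ∎

## IV. The exact threshold

### A. Main result

**Theorem 2:** Let $k\ge2$.

(a) If $n>d(k-1)$, then any $d$ real symmetric $n\times n$ matrices admit a frame $\mathbf{V}\ne\mathbf{0}$ for which every $\mathbf{V}^T\mathbf{A}_i\mathbf{V}$ is scalar. Moreover, every local minimizer of $f$ among unit frames has this property.

(b) For every $m\ge0$,

$$N(m,k)=(m+1)(k-1)+1. \tag{12}$$

*Proof* – Given in Appendix B. ∎

Geometrically, any $m$ origin-centred ellipsoids in dimension $(m+1)(k-1)+1$ have a common central section of dimension $k$ in which all of them are balls. No smaller dimension suffices.

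### B. Coupled Riccati equations

Part (a) also gives an alternative for inhomogeneous systems.

**Corollary 1:** Let $\mathbf{A}_1,\dots,\mathbf{A}_m$ be real symmetric of size $q=m(k-1)$. Suppose that $\mathbf{W}=\mathbf{0}$ is the only $q\times k$ matrix for which all $\mathbf{W}^T\mathbf{A}_i\mathbf{W}$ are scalar. Then, for any real $q\times k$ matrices $\mathbf{B}_i$ and real symmetric $k\times k$ matrices $\mathbf{C}_i$, the system

$$\mathbf{W}^T\mathbf{A}_i\mathbf{W}+\mathbf{B}_i^T\mathbf{W}+\mathbf{W}^T\mathbf{B}_i+\mathbf{C}_i=\mu_i\mathbf{I}_k,\qquad i=1,\dots,m, \tag{13}$$

has a real solution $(\mathbf{W},\mu_1,\dots,\mu_m)$.

*Proof* – Apply Theorem 2(a), in dimension $q+k=(m+1)(k-1)+1$, to the matrices

$$\begin{bmatrix}\mathbf{A}_i&\mathbf{B}_i\\\mathbf{B}_i^T&\mathbf{C}_i\end{bmatrix}\quad(i=1,\dots,m),\qquad\begin{bmatrix}\mathbf{0}&\mathbf{0}\\\mathbf{0}&\mathbf{I}_k\end{bmatrix}.$$

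Let the resulting frame have upper block $\mathbf{W}_0$ and lower $k\times k$ block $\mathbf{X}$. Then $\mathbf{X}^T\mathbf{X}$ is scalar, and the hypothesis rules out $\mathbf{X}=\mathbf{0}$. Hence $\mathbf{X}$ is a nonzero multiple of an orthogonal matrix, and $\mathbf{W}=\mathbf{W}_0\mathbf{X}^{-1}$ solves (13). ∎

### C. Hermitian forms and Weaver's conjecture

An *operator system* is a subspace of $M_n(\mathbb{C})$ that contains $\mathbf{I}_n$ and is closed under adjoints. A *$k$-anticlique* is a complex subspace of dimension $k$ on which each of its elements compresses to a multiple of the identity. In our indexing, Weaver's conjecture states that the least dimension of an operator system with no $k$-anticlique is $\lceil n/(k-1)\rceil$.

**Corollary 2:** Among operator systems in $M_n(\mathbb{C})$ that are spanned by real symmetric matrices, the least dimension of one with no $k$-anticlique is $\lceil n/(k-1)\rceil$.

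*Proof* – Such a system of dimension $d$ has a real symmetric basis containing $\mathbf{I}_n$. If $d<\lceil n/(k-1)\rceil$, then $n>d(k-1)$, so (2) has a solution. The complex span of its columns is a $k$-anticlique. The diagonal example in Appendix B, with $\lceil n/(k-1)\rceil$ blocks, has none. ∎

For general Hermitian matrices we obtain the following exact statement.

**Corollary 3:** The least $n$ such that any $m$ Hermitian forms on $\mathbb{C}^n$ are constant on the unit sphere of a common real subspace of dimension $2k-1$ is $(m+1)(k-1)+1$.

*Proof* – The forms are real quadratic forms on $\mathbb{R}^{2n}$. By (12), it suffices that $2n>(m+1)(2k-2)$, that is, $n>(m+1)(k-1)$. For smaller $n$, use the example in Appendix B with complex blocks of size at most $k-1$. Each block has real dimension at most $2k-2$, so the same rank argument applies. ∎

*Remark 2:* At this value of $n$, Weaver's conjecture predicts a round complex subspace, of real dimension $2k$. Corollary 3 is one real dimension short of that, and its subspace need not carry a complex structure. Our proof does not close this gap, because (11) fails for Hermitian $\mathbf{Y}$: the skew-symmetric part of $\mathbf{Y}$ survives the summation. ∎

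## V. Ramsey numbers of real operator systems

### A. Motivation

Weaver [9] proved that every complex operator system with $n\ge8k^{11}$ has a $k$-dimensional compression that is either trivial or the full matrix algebra. The exact value in (12) lets us solve the real version of this problem exactly.

A *real operator system* is a space $\mathcal{S}$ of real symmetric $n\times n$ matrices containing $\mathbf{I}_n$. A *$j$-clique* is a $j$-dimensional subspace on which the restrictions of the elements of $\mathcal{S}$ give all quadratic forms. Let $R(j,k)$ be the least $n$ such that every real operator system on $\mathbb{R}^n$ has a $j$-clique or a round subspace of dimension $k$. Write $D\triangleq j(j+1)/2$.

### B. Exact values

**Theorem 3:** For all $j,k\ge2$,

$$(D-1)(k-1)+1\le R(j,k)\le(D-1)(k-1)+j-1.$$

If $k\ge j$, the lower bound is the exact value. In particular,

$$R(k,k)=\frac{(k-1)^2(k+2)}{2}+1. \tag{14}$$

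*Proof* – Given in Appendix C. ∎

The first values in (14) are $R(2,2)=3$, $R(3,3)=11$ and $R(4,4)=28$.

## VI. Comparison with earlier results

The table compares (12) with the upper bound in (1).

| $m$ | $k$ | Upper bound from [4]–[6] | Exact value |
|---|---|---|---|
| 2 | 3 | 13 | 7 |
| 3 | 3 | 25 | 9 |
| 5 | 4 | 91 | 19 |
| 10 | 6 | 551 | 56 |

The exact value is the same as for commuting matrices. Over $\mathbb{R}$, noncommutativity therefore costs nothing in the worst case.

The topological theorem of [2] covers more general objects, but only special values of $k$. As recalled there, its statement fails for odd $k$. Theorem 2 has no restriction on $k$, because it uses the quadratic dependence of $\Phi$ on the frame.

## VII. Complexity

The design has $2^k$ rows, but it is needed only to prove that a partner exists. To find one, compute the solution space of the linear conditions (5), and restrict the quadratic form $\mathbf{W}\mapsto\langle\Phi(\mathbf{V}),\Phi(\mathbf{W})\rangle$ to it. By Theorem 1, this restriction is not positive definite. Symmetric Gaussian elimination therefore returns a nonzero vector on which it is nonpositive.

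Both computations involve matrices with $O(nk)$ rows and columns. One rotation by the angle (8) thus takes $O(n^3k^3)$ arithmetic operations and square roots.

**Theorem 4:** Let $n\ge(m+1)(k-1)+1$, $\|\mathbf{A}_i\|_{op}\le1$ and $0<\varepsilon\le1$. Starting from any unit frame, at most $\lceil16(m+1)k^2/\varepsilon^2\rceil$ rotations, followed by orthonormalization, give a frame $\mathbf{U}$ and real numbers $\mu_i$ with

$$\mathbf{U}^T\mathbf{U}=\mathbf{I}_k,\qquad\|\mathbf{U}^T\mathbf{A}_i\mathbf{U}-\mu_i\mathbf{I}_k\|_{op}\le\varepsilon,\quad i=1,\dots,m.$$

*Proof* – Given in Appendix D. ∎

## VIII. Conclusion

We showed that any $m$ real quadratic forms in $(m+1)(k-1)+1$ variables are simultaneously round on a subspace of dimension $k$, and that this number is optimal. The proof carries the pairing of strong and weak subchannels over to frames, with an orthogonal design supplying the partner. The same argument gives an algorithm, and the exact threshold leads to exact Ramsey numbers. Weaver's conjecture for general complex operator systems remains open, as does the exact value of $R(j,k)$ for $k<j$.

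## Appendix A

### Proof of Theorem 1

Fix a unit frame $\mathbf{V}$. Consider the homogeneous linear system

$$\mathbf{Z}^T\mathbf{A}_i\mathbf{V}=\mathbf{G}(\mathbf{s}_i),\qquad i=1,\dots,d, \tag{15}$$

in the unknowns $\mathbf{Z}\in\mathbb{R}^{n\times p}$ and $\mathbf{s}_1,\dots,\mathbf{s}_d\in\mathbb{R}^p$. It has $p(n+d)$ unknowns and $pkd$ equations. Since $n+d>kd$, it has a nonzero solution. In this solution $\mathbf{Z}\ne\mathbf{0}$, because $\mathbf{G}(\mathbf{s}_i)=\mathbf{0}$ forces $\mathbf{s}_i=\mathbf{0}$.

Define the frames

$$\mathbf{W}_l\triangleq\mathbf{Z}\,\mathbf{G}(\mathbf{e}_l),\qquad l=1,\dots,p.$$

By (15) and (10),

$$\mathbf{V}^T\mathbf{A}_i\mathbf{W}_l+\mathbf{W}_l^T\mathbf{A}_i\mathbf{V}=\mathbf{G}(\mathbf{s}_i)^T\mathbf{G}(\mathbf{e}_l)+\mathbf{G}(\mathbf{e}_l)^T\mathbf{G}(\mathbf{s}_i)=2(\mathbf{s}_i^T\mathbf{e}_l)\,\mathbf{I}_k.$$

Thus every $\mathbf{W}_l$ satisfies (5).

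Next, apply (11) to the symmetric matrix $\mathbf{Y}=\mathbf{Z}^T\mathbf{A}_i\mathbf{Z}$. This gives

$$\sum_{l=1}^p\mathbf{W}_l^T\mathbf{A}_i\mathbf{W}_l=\mathrm{tr}(\mathbf{Z}^T\mathbf{A}_i\mathbf{Z})\,\mathbf{I}_k$$

for every $i$. Hence $\sum_l\Phi(\mathbf{W}_l)=0$, and

$$\sum_{l=1}^p\langle\Phi(\mathbf{V}),\Phi(\mathbf{W}_l)\rangle=0. \tag{16}$$

Applying (11) to $\mathbf{Y}=\mathbf{Z}^T\mathbf{Z}$ and taking the trace gives $\sum_l\|\mathbf{W}_l\|^2=k\|\mathbf{Z}\|^2>0$. So some $\mathbf{W}_l$ is nonzero. The zero frames contribute nothing to (16), and therefore some nonzero $\mathbf{W}_l$ contributes a nonpositive term. Then $\mathbf{W}_l/\|\mathbf{W}_l\|$ satisfies (5) and (6). ∎

## Appendix B

### Proof of Theorem 2

For (a), let $\mathbf{V}$ be a local minimizer of $f$ among unit frames. One exists by compactness. By Theorem 1, it has a partner. If $f(\mathbf{V})>0$, then (7) gives unit frames arbitrarily close to $\mathbf{V}$ with smaller $f$, a contradiction. Hence $\Phi(\mathbf{V})=0$.

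For (b), let $n\ge(m+1)(k-1)+1$, and apply (a) to $\mathbf{A}_1,\dots,\mathbf{A}_m,\mathbf{I}_n$. The matrix $\mathbf{V}^T\mathbf{V}$ is scalar and nonzero, so a multiple of $\mathbf{V}$ solves (2).

The lower bound is the example of [6], which we include for completeness. Let $n\le(m+1)(k-1)$. Split the coordinates into $m+1$ blocks of size at most $k-1$, with coordinate projections $\mathbf{P}_1,\dots,\mathbf{P}_{m+1}$. Take $\mathbf{A}_i=\mathbf{P}_i$ for $i\le m$.

Suppose that $\mathbf{V}$ solves (2). Since $\sum_i\mathbf{P}_i=\mathbf{I}_n$, all $m+1$ matrices $\mathbf{V}^T\mathbf{P}_i\mathbf{V}$ are scalar. Each has rank at most $k-1$, so each is zero. Their sum is $\mathbf{I}_k$, a contradiction. The same argument applies to complex $\mathbf{V}$, with the adjoint in place of the transpose. ∎

## Appendix C

### Proof of Theorem 3

For the lower bound, let $n\le(D-1)(k-1)$, and take the span of the projections in Appendix B with $D-1$ blocks. It has no round subspace of dimension $k$. Its dimension is less than $D$, so it has no $j$-clique.

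For the upper bounds, let $n\ge(D-1)(k-1)+1$, and suppose that $\mathcal{S}$ has no $j$-clique. If $\dim\mathcal{S}\le D-1$, then Theorem 2 gives a round subspace. We may therefore assume that $\dim\mathcal{S}\ge D$.

For $\mathbf{X}\in\mathbb{R}^{n\times j}$, define the linear map $\pi_{\mathbf{X}}(\mathbf{A})=\mathbf{X}^T\mathbf{A}\mathbf{X}$ on $\mathcal{S}$. Let $g$ be the largest rank of these maps. Let $\mathcal{U}$ be the set of $\mathbf{X}$ of rank $j$ for which $\pi_{\mathbf{X}}$ has rank $g$. This set is open and dense. Since there is no $j$-clique, $g\le D-1$. For $\mathbf{X}\in\mathcal{U}$, the kernel $\mathcal{K}_{\mathbf{X}}$ of $\pi_{\mathbf{X}}$ has dimension

$$\kappa\triangleq\dim\mathcal{S}-g\ge1.$$

We need two lemmas. The first differentiates at a point of maximal rank, in the manner of Flanders [15].

*Lemma 2:* For each $\mathbf{X}\in\mathcal{U}$, there is a subspace $L_{\mathbf{X}}\subseteq\mathbb{R}^n$ of codimension at most $j-2$ on which every form in $\mathcal{K}_{\mathbf{X}}$ vanishes.

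*Proof* – The rank is constant and less than $D$ on $\mathcal{U}$. Hence, for $\mathbf{X}'$ near $\mathbf{X}$, we can choose a nonzero symmetric matrix $\mathbf{R}(\mathbf{X}')$, depending smoothly on $\mathbf{X}'$, such that

$$\mathrm{tr}\big(\mathbf{R}(\mathbf{X}')\,\mathbf{X}'^T\mathbf{A}\mathbf{X}'\big)=0\qquad\text{for all }\mathbf{A}\in\mathcal{S}. \tag{17}$$

Write $\mathbf{R}=\mathbf{R}(\mathbf{X})$. Taking $\mathbf{A}=\mathbf{I}_n$ shows that $\mathbf{R}$ is orthogonal to the positive definite matrix $\mathbf{X}^T\mathbf{X}$. Thus $\mathbf{R}$ is indefinite, and its rank is at least 2.

Let $\mathbf{A}\in\mathcal{K}_{\mathbf{X}}$, and put $\mathbf{X}'=\mathbf{X}+t\mathbf{Y}$. Then

$$\mathbf{R}(\mathbf{X}')=\mathbf{R}+t\,\dot{\mathbf{R}}(\mathbf{Y})+O(t^2),$$

where $\dot{\mathbf{R}}(\mathbf{Y})$ is symmetric and linear in $\mathbf{Y}$. The coefficient of $t$ in (17) gives $\mathrm{tr}(\mathbf{R}\mathbf{X}^T\mathbf{A}\mathbf{Y})=0$ for all $\mathbf{Y}$, so

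$$\mathbf{A}\mathbf{X}\mathbf{R}=\mathbf{0}. \tag{18}$$

The coefficient of $t^2$ gives

$$\mathrm{tr}(\mathbf{R}\mathbf{Y}^T\mathbf{A}\mathbf{Y})+2\,\mathrm{tr}\big(\dot{\mathbf{R}}(\mathbf{Y})\mathbf{X}^T\mathbf{A}\mathbf{Y}\big)=0.$$

Fix $\mathbf{x}\in\mathbb{R}^j$ with $\mathbf{x}^T\mathbf{R}\mathbf{x}\ne0$, and take $\mathbf{Y}=\mathbf{w}\mathbf{x}^T$. With $\mathbf{y}(\mathbf{w})\triangleq\dot{\mathbf{R}}(\mathbf{w}\mathbf{x}^T)\mathbf{x}$, we obtain

$$(\mathbf{x}^T\mathbf{R}\mathbf{x})\,\mathbf{w}^T\mathbf{A}\mathbf{w}=-2\,\mathbf{w}^T\mathbf{A}\mathbf{X}\,\mathbf{y}(\mathbf{w}). \tag{19}$$

The map $\mathbf{y}:\mathbb{R}^n\to\mathbb{R}^j$ is linear and does not depend on $\mathbf{A}$. Let $L_{\mathbf{X}}$ be the set of $\mathbf{w}$ for which $\mathbf{y}(\mathbf{w})$ lies in the range of $\mathbf{R}$. Its codimension is at most $j-\mathrm{rank}\,\mathbf{R}\le j-2$. By (18) and (19), $\mathbf{w}^T\mathbf{A}\mathbf{w}=0$ on $L_{\mathbf{X}}$. ∎

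*Lemma 3:* The sum $\mathcal{S}_0$ of all the spaces $\mathcal{K}_{\mathbf{X}}$, $\mathbf{X}\in\mathcal{U}$, has dimension at least $\kappa+j$.

*Proof* – For $\mathbf{X}\in\mathcal{U}$, the restriction of $\pi_{\mathbf{X}}$ to $\mathcal{S}_0$ has rank $\dim\mathcal{S}_0-\kappa$. Since $\mathcal{U}$ is dense, no other $\mathbf{X}$ gives a larger rank on $\mathcal{S}_0$.

The functionals $\mathbf{A}\mapsto\mathbf{v}^T\mathbf{A}\mathbf{v}$ span the dual of $\mathcal{S}_0$. We can therefore choose the columns of $\mathbf{X}$ so that the diagonal of $\pi_{\mathbf{X}}$ alone has rank $\min(j,\dim\mathcal{S}_0)$ on $\mathcal{S}_0$. Thus

$$\dim\mathcal{S}_0-\kappa\ge\min(j,\dim\mathcal{S}_0).$$

As $\kappa\ge1$, the minimum must be $j$. ∎

Now let $1\le t\le j-1$. By Lemma 3, we can choose $\mathbf{X}_1,\dots,\mathbf{X}_t\in\mathcal{U}$ so that each kernel after the first is not contained in the sum of the previous ones. The sum of these kernels has dimension at least $\kappa+t-1$. By Lemma 2, all of its forms vanish on $L=\bigcap_{a\le t}L_{\mathbf{X}_a}$. Writing $\mathcal{S}|_L$ for the space of restrictions to $L$, we have

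$$\dim L\ge n-t(j-2),\qquad\dim\mathcal{S}|_L\le\dim\mathcal{S}-\kappa-(t-1)\le D-t.$$

The space $\mathcal{S}|_L$ contains the Euclidean form. By Theorem 2, $L$ contains a round subspace of dimension $k$ whenever

$$n-t(j-2)\ge(D-t)(k-1)+1. \tag{20}$$

The choice $t=1$ gives the general upper bound.

If $k\ge j$, choose $t=j-1$. Then $t(j-2)\le(t-1)(k-1)$, so (20) already holds for $n=(D-1)(k-1)+1$. Finally, $j=k$ gives $D-1=(k-1)(k+2)/2$, which proves (14). ∎

## Appendix D

### Proof of Theorem 4

The convergence argument is of the type used by Bárány and Onn [14] for the colourful Carathéodory theorem.

Take $d=m+1$ and $\mathbf{A}_d=\mathbf{I}_n$. Every unit frame satisfies $\|\mathbf{W}^T\mathbf{A}_i\mathbf{W}\|\le1$, and hence $f(\mathbf{W})\le d$. Let $f_t$ be the value of $f$ after $t$ rotations, and stop if it becomes zero. Otherwise (8) gives

$$\frac{1}{f_{t+1}}\ge\frac{1}{f_t}+\frac1d,\qquad\text{so that}\qquad f_t\le\frac{d}{t+1}.$$

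After the stated number of rotations, the current unit frame $\mathbf{V}$ satisfies $\|\Phi(\mathbf{V})\|\le\delta\triangleq\varepsilon/(4k)$.

Write $\mathbf{R}_i=(\mathbf{V}^T\mathbf{A}_i\mathbf{V})^\circ$ and $\mu_i=\mathrm{tr}(\mathbf{V}^T\mathbf{A}_i\mathbf{V})$, so that $\|\mathbf{R}_i\|_{op}\le\delta$ and $|\mu_i|\le1$. Then

$$\mathbf{V}^T\mathbf{V}=\frac1k\mathbf{I}_k+\mathbf{R}_d,\qquad\mathbf{V}^T(\mathbf{A}_i-\mu_i\mathbf{I}_n)\mathbf{V}=\mathbf{R}_i-\mu_i\mathbf{R}_d.$$

The first matrix has all eigenvalues at least $1/(2k)$, and the second has operator norm at most $2\delta$. Therefore $\mathbf{U}=\mathbf{V}(\mathbf{V}^T\mathbf{V})^{-1/2}$ has orthonormal columns, and

$$\|\mathbf{U}^T\mathbf{A}_i\mathbf{U}-\mu_i\mathbf{I}_k\|_{op}\le2k\cdot2\delta=\varepsilon.$$

∎
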